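\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\operatorname{Si}}

\begin{document}

\title[Coalescing diffusions with deposition]{Logarithmic growth of the cluster density for coalescing diffusions with deposition on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unit masses land on the real line at a constant rate, diffuse and merge on contact. A cluster of mass $m$ has diffusion rate $m^{-\mu}$. Krapivsky, Mendes and Redner predicted from rate equations that for $\mu>1$ the density of clusters grows like a power of $\log t$. We prove this on the line and find the exact asymptotics of the density. We also show that the rescaled distance between neighbouring clusters has a limit law with tail $\sin(\pi y)/(\pi y)$, $0<y\le1$, which is the same for all $\mu>1$. For $0\le\mu<1$ we determine the tail of the mass distribution up to constant factors.
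\end{abstract}

\subjclass[2020]{Primary 60K35; secondary 82C22, 60J65}
\keywords{Interacting particle system, coalescence, deposition, mass-dependent diffusion, nucleation, interval splitting}

\maketitle

\section{Introduction and statement of main results}

We study the following model of growth on a one-dimensional substrate. Particles of unit mass, called monomers, land on an initially empty real line. They diffuse, and particles that touch form one point cluster with the combined mass. A cluster of mass $m$ moves as a Brownian motion of variance $m^{-\mu}$ per unit time, where $\mu\ge0$. Deposition adds clusters and coalescence removes them. We ask how the two effects balance when heavy clusters are slow but never at rest.

The two extreme cases are well understood. For $\mu=0$ this is a continuous version of the model of H.~Takayasu, I.~Nishikawa and H.~Tasaki~\cite{TNT}, which reaches a steady state with mass tail $m^{-1/3}$. If only monomers move, it is the point island model of epitaxial growth. For this case N.~Georgiou and A.~R.~Wade~\cite{GW} proved that the islands in an interval asymptotically follow an interval splitting process, and described the limiting gaps. Systems with a mass-dependent rate but without deposition were studied by V.~Konarovskyi~\cite{Kon} for $\mu=1$, and by N.~Berger, E.~B.~Procaccia and D.~Sharon~\cite{BPS} on the lattice.

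The intermediate case with deposition was proposed by P.~L.~Krapivsky, J.~F.~F.~Mendes and S.~Redner~\cite{KMR1,KMR2} as a model of mobile islands. From a formal analysis of the Smoluchowski equations with kernel $i^{-\mu}+j^{-\mu}$ they predicted a steady state for $\mu<1$ and logarithmic growth of the density for $\mu>1$. Their mean-field formula for the density is $(\pi^{-1}\sin(\pi/\mu)\log t)^{\mu/2}$, and Appendix~A of~\cite{KMR2} adapts the analysis to a one-dimensional substrate. Simulations and scaling arguments can be found in~\cite{CRZ,KA}. M.~A.~Ferreira, J.~Lukkarinen, A.~Nota and J.~J.~L.~Vel\'azquez~\cite{FLNV} proved that coagulation equations of this type with a source have no stationary solutions when $\mu\ge 1$, and the long-time behaviour of such equations is discussed in~\cite{CFFV,FFLNV}. These mathematical works concern mean-field equations. To our knowledge, the logarithmic law has not been proved for a spatial model. We prove it on the line, where the positions of the clusters remain strongly correlated at all times.

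Take a Poisson process of unit intensity on $\R\times[0,\infty)$. Its points $j=(u_j,s_j)$ are the monomers, and each carries an independent Wiener process $w_j(t)$, $t\ge s_j$, with $w_j(s_j)=0$. The trajectories $x_j(t)$, $t\ge s_j$, are continuous and obey the following rules.
\begin{enumerate}
\item[(M1)] We have $x_j(s_j)=u_j$, and two trajectories coincide after they meet.
\item[(M2)] A \emph{cluster} is the set of all monomers with a given position. The size of the cluster of $j$ is its mass $m_j(t)$. The member of a cluster that landed first is its \emph{leader}.
\item[(M3)] While $l$ is the leader of the cluster of $j$, we have $dx_j=m_j^{-\mu/2}\,dw_l$.
\end{enumerate}
Let $\rho(t)$ be the mean number of clusters per unit length at time $t$. Let $\rho(t;a)$ be the mean number per unit length of gaps between consecutive clusters that are longer than $a$, so that $\rho(t;0)=\rho(t)$. For $\mu>1$ define $\Lambda$ and $r(t)$, $t>1$, by
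\begin{equation}\label{f_Lambda}
\Lambda(\ell)=\frac{\pi}{\sin(\pi/\mu)}\Big(\frac{\pi^2}{\ell^3}\Big)^{1/\mu},\qquad \Lambda(r(t))=\log t .
\end{equation}
Write $\Si(\pi)=\int_0^\pi v^{-1}\sin v\,dv$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $\mu>1$. Then, as $t\to\infty$,
$$
\rho(t)\sim\frac{\pi}{\Si(\pi)\,r(t)}=\frac{\pi^{1/3}}{\Si(\pi)}\Big(\frac{\sin(\pi/\mu)}{\pi}\,\log t\Big)^{\mu/3},
$$
and for every $y>0$
$$
\frac{\rho(t;y\,r(t))}{\rho(t)}\to\frac{\sin\pi y}{\pi y}\,\I_{\{y\le1\}}.
$$
\end{thm}

On the other side of the threshold the density stays bounded. Let $\rho_m(t)$ be the mean number per unit length of clusters of mass at least $m$.

\begin{thm}\label{thm_sub}
Let $0\le\mu<1$. There are constants $c,C>0$ such that for all $m\ge1$ and $t\ge Cm^{(2+\mu)/3}$
$$
c\,m^{-(1-\mu)/3}\le\rho_m(t)\le C\,m^{-(1-\mu)/3}.
$$
\end{thm}

We do not settle the marginal case $\mu=1$, where the proof of Theorem~\ref{thm_sub} gives only $\rho(t)=O(\log t)$. We also do not treat planar substrates, since our arguments use the order of the line.

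The formulas in Theorem~\ref{thm_main} can be understood as follows. Old clusters are almost immobile. A cluster of mass $m$ in a gap of length $\ell$ between two of them gains monomers at rate $\ell/2$, wherever it is, and it is absorbed at the ends at rate $\pi^2m^{-\mu}/(2\ell^2)$. So it escapes absorption with probability about
$$
\prod_{m\ge1}\big(1+\pi^2\ell^{-3}m^{-\mu}\big)^{-1}=e^{-(1+o(1))\Lambda(\ell)}.
$$
A product of this form, with the squared density in place of $\pi^2\ell^{-3}$, is the basis of the prediction in~\cite{KMR1}, and the exponent $\mu/3$ is what that reasoning suggests on the line. The constant and the law of the gaps come from the geometry. Since $\Lambda$ is large, only the longest gaps are split, as in the procedure of S.~Kakutani~\cite{Kak} (see also~\cite{BD}). The splitting point is the position of a Brownian motion that has survived in the gap up to an almost deterministic time, so it has a sine density.

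The article is organized as follows. In Section~\ref{sec_constr} we construct the system, bound the growth of a cluster from below in an arbitrary environment, and deduce Theorem~\ref{thm_sub}. In Section~\ref{sec_nucl} we justify the product above on the exponential scale. The difficulty is that several slow clusters may share a gap. In Section~\ref{sec_split} we find the law of the splitting point. In Section~\ref{sec_limit} we solve the resulting balance equation and prove Theorem~\ref{thm_main}. The facts about Brownian motion that we need are collected in the Appendix.

\section{Construction of the system and growth of a cluster}\label{sec_constr}

\subsection{The infinite system}

For finitely many monomers, rules (M1)--(M3) define the motion from one landing or meeting to the next, and almost surely only two clusters meet at a time. Fix $T$ and set $R_j=\sup_{s_j\le t\le T}|w_j(t)|$. The function $m_j^{-\mu/2}$ is a non-increasing step function with values in $[0,1]$. So summation by parts gives $|x_j(t)-u_j|\le R_j$ as long as $j$ is a leader and $t\le T$.

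The intervals $[u_j-R_j,u_j+R_j]$ with $s_j\le T$ form a Poisson Boolean model with finite mean length. A given point is uncovered with positive probability. By ergodicity, every connected component of the union consists of finitely many intervals. We run the finite dynamics in each component. Clusters from different components cannot meet before $T$, and the constructions for different $T$ agree. The resulting system is translation invariant in law. It is adapted to the filtration $(\F_t)$ generated by the landings and the Wiener processes up to time $t$.

The trajectories preserve their order. Each $x_j$ is a martingale with $d\langle x_j\rangle=m_j^{-\mu}dt$, and the covariation of two trajectories vanishes until they meet.

A \emph{tagged cluster} is the cluster of a monomer chosen at a finite stopping time $\sigma$ by an $\F_\sigma$-measurable rule. All estimates for tagged clusters are conditional on $\F_\sigma$ and uniform in this choice. The landing times in a bounded interval are stopping times, so such estimates can be summed over monomers.

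For a translation covariant family of objects, each attached to a point of $\R$, we write $\In\sum g$ for the expected sum of $g$ over the objects attached to $[0,1)$, and call $\In\sum1$ their intensity. By the mass transport principle, these quantities do not depend on the covariant rule of attachment. The letters $c,C$ denote positive constants which may depend on $\mu$ and on parameters fixed earlier.

\subsection{Growth of a tagged cluster}

As long as a cluster is light it moves fast, and therefore it soon meets its neighbours. This observation is taken from~\cite[Section~2.5]{Kon}. We apply it to monomers that land near the cluster.

\begin{lem}\label{lem_growth}
Let $\mu\ge0$ and $m\ge1$. Let $T_m$ be the time after $\sigma$ that a tagged cluster needs to reach mass at least $m$. Then
$$
\p\{T_m>Ck\,m^{(2+\mu)/3}\}\le2^{-k},\qquad k=1,2,\dots
$$
\end{lem}

\begin{proof}
Let $x$ be the trajectory of the cluster. Set $g=m^{(1-\mu)/3}$ and $\tau=Km^{(2+\mu)/3}$ with a large $K$, so that $g\tau=Km$ and $\tau m^{-\mu}=Kg^2$. The landings with $x(s_j)<u_j<x(s_j)+g$ have constant compensator rate $g$, so they form a Poisson process. Their number $q$ during $(\sigma,\sigma+\tau]$ has mean $Km$.

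For each of them, $x_j-x$ is a martingale started in $(0,g)$. Its quadratic variation grows at rate at least $m^{-\mu}$ until it vanishes or the tagged mass reaches $m$. By a time change, the probability that neither happens within time $\tau$ is at most $g/\sqrt{Kg^2}=K^{-1/2}$. If $T_m>2\tau$, then neither happens for at least $q-m$ of these monomers. Hence
$$
\p\{T_m>2\tau\}\le\p\{q<Km/2\}+\frac{K^{1/2}m}{Km/2-m}\le\frac12
$$
for $K$ large. It remains to iterate this bound.
\end{proof}

\begin{cor}\label{cor_freeze}
Let $\mu>1$. Every trajectory has a limit $x(\infty)$, and the following holds.
\begin{enumerate}
\item[(i)] If a tagged cluster has mass at least $m$ at time $\sigma$, then
$$\E[\langle x\rangle_\infty-\langle x\rangle_\sigma]\le Cm^{-2(\mu-1)/3}.$$
\item[(ii)] There is $\gamma\in(0,1)$ such that for all large $a$, with probability at least $1-e^{-a^\gamma}$, the mass at time $\sigma+a$ is at least $a^\gamma$, and both the quadratic variation and the oscillation of $x$ on $[\sigma+a,\infty)$ are at most $a^{-\gamma}$.
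\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem_growth}, masses in $[2^im,2^{i+1}m)$ contribute at most $C(2^im)^{(2+\mu)/3-\mu}$ to the expectation in (i). Summation gives (i) and the existence of the limit.

For (ii), choose $\alpha$ with $1/\mu<\alpha<3/(2+\mu)$. Outside an event of probability $Ce^{-a^{c}}$, the mass at time $\sigma+2^ia$ is at least $(2^ia)^\alpha$ for every $i\ge0$. Then the remaining quadratic variation is at most $Ca^{1-\alpha\mu}$. The exponential martingale inequality bounds the oscillation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sub}]
A cluster of mass $k$ is counted once if each of its monomers has weight $1/k$. By Lemma~\ref{lem_growth}, integrated over the landing time, the intensity of monomers with $m_j(t)<k$ is at most $Ck^{(2+\mu)/3}$. Thus
$$
\rho_m(t)\le C\sum_{i\ge0}(2^im)^{-1}(2^{i+1}m)^{(2+\mu)/3}\le Cm^{-(1-\mu)/3}.
$$

For the lower bound, let $a=C_1m^{(2+\mu)/3}$ and tag the first monomer that lands in $[0,1]$ after time $t-a$. If $C_1$ is large, then with probability at least $3/4$ it has landed and reached mass $m$ by time $t$. Its expected quadratic variation up to $t$ is at most
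$$
C\sum_{2^i<m}2^{2i(1-\mu)/3}+am^{-\mu}\le Cm^{2(1-\mu)/3}.
$$
So with probability at least $1/2$ there is a cluster of mass at least $m$ within distance $Cm^{(1-\mu)/3}$ of the origin. This gives the lower bound.
\end{proof}

From now on $\mu>1$.

\section{Nucleation in a short interval}\label{sec_nucl}

Let $J$ be an open interval of small length $\ell$. In the proofs of the two propositions of this section we rescale $J$ to $(0,1)$ and divide time by $\ell^2$. The diffusion rates do not change, and the landing intensity becomes $\eps=\ell^3$. Set
$$
n=\eps^{-1/\mu},\qquad d_m=\frac{m^{-\mu}}{\eps}=\Big(\frac nm\Big)^\mu .
$$
Since $\int_0^\infty\log(1+y^{-\mu})\,dy=\pi/\sin(\pi/\mu)$, we have
\begin{equation}\label{f_integral}
\Lambda(\ell)=n\int_0^\infty\log(1+\pi^2y^{-\mu})\,dy\ge n .
\end{equation}

\subsection{An upper bound}

Fix a stopping time $\sigma$ and an integer $M\ge2$.

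\begin{dfn}\label{dfn_active}
A cluster is \emph{light} if its mass is less than $M$, and \emph{heavy} otherwise. It is \emph{active} if it is light and all its monomers landed in $J$ at or after $\sigma$ and have not left $J$. A \emph{nucleation} is a merger of two active clusters into a heavy one, and the resulting set of monomers is a \emph{nucleus}.

The landings in $J$ at or after $\sigma$ are called \emph{steps}. A step is \emph{busy} if an active cluster exists just before it. An \emph{excursion} is the period from a step that is not busy to the next such step.
\end{dfn}

Let $L$ and $\nu$ be the numbers of busy steps and of nucleations in an excursion. Note that $L=0$ implies $\nu=0$.

\begin{prp}\label{prp_upper}
For every $\eta\in(0,1)$ there is $A$ with the following property. For every $A'>A$ there are $c,C,\ell_0>0$ such that, if $\ell\le\ell_0$ and $A\Lambda(\ell)\le M\le A'\Lambda(\ell)$, then every excursion satisfies
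$$
\E\big[e^{cL}H^{\nu};\,L\ge1\big]\le C\ell^3,\qquad H=e^{(1-\eta)\Lambda(\ell)},
$$
conditionally on the past up to and including its first step.
\end{prp}

We first build a Lyapunov function. For a small $\theta>0$ and a large $b$ set
$$
\lambda=\frac{(1-\theta)^2\pi^2}{2},\qquad
\varphi(x)=\frac{\cos((1-\theta)\pi(x-1/2))}{\cos((1-\theta)\pi/2)},
$$
$$
\beta_m=\min\{b,\,2(1-\theta)\lambda d_m\},\qquad h(m)=\prod_{i=1}^m(1+\beta_i).
$$
Then $1\le\varphi\le C$ and $\varphi''/2=-\lambda\varphi$ on $[0,1]$. Since $\beta_m$ is non-increasing, $h(i+k)\le h(i)h(k)$. Moreover,
$$
\log h(M)\ge n\int_0^{A}\log\big(1+\min\{b,(1-\theta)^3\pi^2y^{-\mu}\}\big)\,dy-\log(1+b).
$$
By~\eqref{f_integral} we can fix $\theta$, $b$ and $A$ so that $h(M)\ge H$ for small $\ell$. For a constant $G>1$ define
$$
V=H^{\nu}\prod_{i}G\,h(m_i)\,\varphi(x_i).
$$
Here the product is over the active clusters, and $\nu$ counts the nucleations so far in the current excursion. If two active clusters merge, with or without a nucleation, then $V$ drops by a factor of at least $G$. The same is true if a cluster ceases to be active for any other reason.

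\begin{lem}\label{lem_step}
If $G$ is large and then $\ell$ is small, the following holds with some $c>0$. Let $V_0$ be the value of $V$ just before a busy step and $V_1$ its value just before the next step. Then $\E V_1\le e^{-c}V_0$, conditionally on the past before the busy step.
\end{lem}

\begin{proof}
Count time from the busy step. Let $x_i$ and $m_i$, $1\le i\le p$, be the trajectories and the initial masses of the active clusters. Set $\Sigma=\sum_id_{m_i+1}$. Since $M\le A'\Lambda$, we have $\Sigma\ge cp$.

The new monomer lands at a uniform point. We suppress all later landings in $J$ and observe the system at an independent exponential time $\Delta$ of rate $\eps$. Let $\chi$ be the time at which the new monomer stops being an active cluster of mass one. Let $\zeta$ be the first time at which one of the $p$ clusters meets another of them or ceases to be active. Let $V'$ be $V$ with the factor of the new monomer omitted before time $\chi$. Then
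$$
\E V_1\le\E[V(\Delta);\Delta<\chi]+\E[V'(\Delta);\zeta\le\Delta]+\E[V'(\Delta);\Delta<\zeta].
$$

The process $e^{\lambda u}V(u)\I_{\{u<\chi\}}$ is a supermartingale with initial value at most $CGV_0$. So the first term is at most $CG\eps V_0$.

At time $\chi$ the process $V'$ is multiplied by at most $1+b$. Hence $(1+b\I_{\{u<\chi\}})V'(u)$ is a supermartingale without upward jumps, and it drops by a factor of at least $G$ at $\zeta$. So the second term is at most $(1+b)V_0/G$.

For the third term consider the martingale
$$
\Phi(u)=\prod_{i=1}^p\frac{\varphi(x_i(u\wedge\zeta))}{\varphi(x_i(0))}\,e^{\lambda\langle x_i\rangle_{u\wedge\zeta}} .
$$
Let $K_i$ be the event that $\chi<\zeta$ and the new monomer joins cluster $i$ at time $\chi$. Before $\zeta$ the mass of cluster $i$ is at most $m_i+1$, so
$$
V'(u)\le V_0\,\Phi(u)\,e^{-\lambda\Sigma\eps u}\Big(1+\sum_i\beta_{m_i+1}\I_{K_i\cap\{\chi\le u\}}\Big),\qquad u<\zeta .
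$$
Therefore
\begin{equation}\label{f_third}
\E[V'(\Delta);\Delta<\zeta]\le V_0\,\frac{1+\sum_i\beta_{m_i+1}\E[\Phi(\chi);K_i]}{1+\lambda\Sigma}.
\end{equation}
The events $K_i$ are disjoint, so the numerator is at most $1+b$. If $\lambda\Sigma\ge2(1+b)$, the right-hand side is at most $V_0/2$.

Otherwise $p$ is bounded, and every $x_i$ has diffusion rate at most $C\eps$. The time $\chi$ is at most the exit time of a standard Brownian motion from $(0,1)$. So the $x_i$ move by $o(1)$ in probability before $\chi$. Since $\Phi(\chi)\le Ce^{C\eps\chi}$, we get $\Phi(\chi)\to1$ in $L^1$ as $\eps\to0$, uniformly in the configuration. Lemma~\ref{lem_bm}(i) now gives $\E[\Phi(\chi);K_i]\le1/2+o(1)$. The fraction in~\eqref{f_third} is then at most
$$
\frac{1+(1-\theta)\lambda\Sigma}{1+\lambda\Sigma}+o(1).
$$
As $\Sigma\ge c$, in both cases the third term is at most $(1-c')V_0$, with $c'>0$ independent of $G$. We choose $G$ large and then $\eps$ small.
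\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_upper}]
If $L\ge1$, the first monomer stays in $J$ with mass one until the second step. This has probability at most $\eps$, and then $V\le C$ just before the second step. From there on, by Lemma~\ref{lem_step}, the values of $V$ before successive steps, multiplied by $1,e^c,e^{2c},\dots$, form a supermartingale until the excursion ends. Since $V\ge1$, the excursion ends almost surely. The final value is $e^{cL}H^\nu$, and optional stopping completes the proof.
\end{proof}

\begin{cor}\label{cor_upper}
In the setting of Proposition~\ref{prp_upper}, consider $R$ consecutive excursions with non-random indices. If $\ell$ is small, then for all $k\ge1$
$$
\p\{\text{they contain at least $k$ nucleations}\}\le e\,(R/H)^k,
$$
$$
\p\{\text{they contain at least $k$ busy steps}\}\le\exp(C\ell^3R-ck).
$$
\end{cor}

\begin{proof}
For the first bound we may assume $R\le H$. With $z=H/R$ we have $z^\nu\le H^\nu/R$ for $\nu\ge1$, so $\E z^\nu\le1+1/R$ for each excursion. Also $\E e^{cL}\le1+C\ell^3$. Both claims follow by successive conditioning and Markov's inequality.
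\end{proof}

\subsection{A lower bound}

The matching bound holds whatever other clusters are present.

\begin{prp}\label{prp_lower}
For every $\eta>0$ and all small $\ell$, a tagged cluster that is in the middle third of $J$ at time $\sigma$ never leaves $J$ with probability at least $e^{-(1+\eta)\Lambda(\ell)}$.
\end{prp}

Set $M^*=n^{1+\mu/(\mu-1)}$. Let $S$ be the event that the tagged cluster reaches mass $M^*$ before it leaves $J$. This event is not affected if we keep the diffusion rate of the tagged cluster at $(M^*)^{-\mu}$ for all larger masses. We do so, and then its quadratic variation is unbounded.

Let $z$ be its trajectory, stopped on leaving $(0,1)$, and now put $\lambda=\pi^2/2$. Let $\psi(m)$ be the largest number in $[0,1]$ such that
$$
\p(S\mid\F_\tau)\ge\psi(m)\sin\pi z(\tau)
$$
for every finite stopping time $\tau\ge\sigma$, almost surely on the event that the mass at time $\tau$ is at least $m$. The function $\psi$ is non-decreasing, and $\psi(M^*)=1$. We need two recursive estimates for it.

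\begin{lem}\label{lem_crude}
There are $c,A_0>0$, depending only on $\mu$, such that
\begin{align}
\psi(m)&\ge c\min\{1,1/d_m\}\,\psi(m+1),&& m\ge1,\label{f_small}\\
\psi(m)&\ge c\,\psi\big(m+c\min\{m,1/d_m\}\big),&& m\ge A_0n.\label{f_large}
\end{align}
\end{lem}

\begin{proof}
We may assume $m<M^*$. Start at $\tau$ with mass at least $m$ and wait until the quadratic variation has increased by one. By Lemma~\ref{lem_bm}(ii), with probability at least $c\sin\pi z(\tau)$ the cluster has not left $J$ and is now in $[1/3,2/3]$. So we may start from that position.

Take a small constant $\delta$ and set $\tau_0=\delta^2m^\mu$. During time $2\tau_0$ the cluster moves by more than $1/12$ with probability at most $1/8$. Monomers land within distance $\delta^2$ to its right at rate $\eps\delta^2$, so the mean number of them in time $\tau_0$ is $q=\delta^4/d_m$. As in Lemma~\ref{lem_growth}, the probability that a given one of them has not joined the cluster after time $\tau_0$, while the mass is still below $2m$, is at most $2^{\mu/2}\delta$.

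If $m\ge A_0n$, then $q$ is large. With probability at least $1/2$, at time $2\tau_0$ the mass is at least $m+\min\{m,q/4\}$ and $z\in[1/6,5/6]$. This proves~\eqref{f_large}.

For~\eqref{f_small}, let $p$ be the probability that the first such landing occurs before time $\tau_0$ and before $z$ leaves $[1/4,3/4]$. It equals $\eps\delta^2$ times the expected minimum of these three times. Hence $p\ge q(7/8-p)$, and $p\ge c\min\{1,1/d_m\}$. After this landing, with probability at least $1/2$, the mass reaches $m+1$ within time $\tau_0$ while $z$ stays in $[1/6,5/6]$.
\end{proof}

For masses of order $n$ we need the exact rate. A new monomer may be intercepted by another slow cluster, but then a merger with that cluster gives a large gain in mass.

\begin{lem}\label{lem_fine}
Let $0<\theta<A$ and $0<\delta<1/20$. There are $b,c\in(0,1)$ such that for small $\ell$ and all integers $m\in[\theta n,An]$
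$$
\psi(m)\ge\frac{1-17\delta}{1+\pi^2d_m}\,\psi^*,\qquad \psi^*=\min\{\psi(m+1),\,c\,\psi(m+bn)\}.
$$
\end{lem}

\begin{proof}
Start at $\tau$ with mass at least $m$, and let $T$ be the next landing time in $J$. The process $e^{\lambda\langle z\rangle}\sin\pi z$ is a martingale, and the diffusion rate is at most $m^{-\mu}$. Since $T-\tau$ is exponential with rate $\eps$,
\begin{equation}\label{f_wait}
\E\sin\pi z(T)\ge\frac{\sin\pi z(\tau)}{1+\lambda d_m}.
\end{equation}
Condition on the past before $T$, with $z_0=z(T)\in(0,1)$. The new monomer lands at a uniform point $u$. Let $x$ be its trajectory. We treat $u<z_0$, since the other side is symmetric.

Let $T'\ge T$ be the first time at which $x$ meets $z$, or the mass of $x$ reaches $bn$, or $x\le\delta$, or time $\delta_1/\eps$ has passed since $T$. Let $K$ be the event that one of the first two alternatives occurs. Let $\Q$ be the probability measure on $\F_{T'}$ with density
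$$
\frac{\sin\pi z(T')}{\sin\pi z_0}\,e^{\lambda(\langle z\rangle_{T'}-\langle z\rangle_T)} .
$$
The increment of $\langle z\rangle$ is at most $\delta_1\theta^{-\mu}$. We choose $\delta_1$ so small that the exponential factor is at most $(1-\delta)^{-1}$ and, by Lemma~\ref{lem_bm}(iv), $\Q\{|z(T')-z_0|>\delta\}\le\delta$.

Up to $T'$ the process $x$ is orthogonal to $z$, so it remains a martingale under $\Q$. It stays in $[0,1]$ and has diffusion rate at least $(bn)^{-\mu}=\eps b^{-\mu}$. Hence $\Q\{T'=T+\delta_1/\eps\}\le b^\mu/\delta_1\le\delta$ for small $b$. Optional stopping gives
$$
u\le3\delta+(z_0+\delta)\,\Q(K\mid u).
$$
So $\int_0^{z_0}\Q(K\mid u)\,du\ge z_0/2-4\delta$. Adding the other side, we obtain $\Q(K)\ge1/2-8\delta$.

We claim that on $K$
\begin{equation}\label{f_onK}
\p(S\mid\F_{T'})\ge\psi^*\sin\pi z(T').
\end{equation}
This is clear if $x$ has met $z$. Otherwise $\delta\le x(T')<z(T')$, and $x$ has mass at least $bn$. By Knight's theorem, $z$ and the process $x$ stopped at their meeting are time changes of independent Brownian motions $W$ and $W'$. While the tagged mass is below $m+bn$, the clock of $x$ runs at most $C_1=((A+b)/b)^\mu$ times as fast as that of $z$.

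By Lemma~\ref{lem_bm}(ii), with probability at least $c\sin\pi z(T')$, the path $W$ stays in $(0,1)$ during $[0,1]$, visits $\delta/2$ and ends in $[1/3,2/3]$. Independently, with probability at least $c$, the path $W'$ moves by less than $\delta/2$ during $[0,C_1]$. If both events occur, then the tagged mass is at least $m+bn$ when the clock of $z$ shows one. Indeed, otherwise $z$ would have met $x$, which itself gives this mass. This proves~\eqref{f_onK}.

We can always use $\psi(m)$ in place of $\psi^*$, on $K$ as well as on its complement. Together with~\eqref{f_wait} this yields
$$
\psi(m)\ge\frac{1-\delta}{1+\lambda d_m}\Big[\Big(\frac12-8\delta\Big)\psi^*+\Big(\frac12+8\delta\Big)\psi(m)\Big].
$$
We solve for $\psi(m)$, using $(1-\delta)(1/2+8\delta)\ge1/2$ and $2\lambda=\pi^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_lower}]
For small $\theta$, iteration of~\eqref{f_small} gives
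$$
\psi(1)\ge e^{-C\theta\log(1/\theta)n}\,\psi(\theta n).
$$
To pass from $m$ to $2m$ with~\eqref{f_large} takes at most $C(1+md_m)$ iterations. Summing over dyadic ranges up to $M^*$, we get for $A\ge A_0$
$$
\psi(An)\ge\exp(-CA^{1-\mu}n-C\log n).
$$
In these two bounds $C$ depends only on $\mu$. When we iterate Lemma~\ref{lem_fine} from $\theta n$ to $An$, the second term of the minimum is used at most $A/b+1$ times. Also $\sum_m\log(1+\pi^2d_m)\le\Lambda(\ell)$ by~\eqref{f_integral}. So
$$
\psi(\theta n)\ge c^{A/b+1}(1-17\delta)^{An}e^{-\Lambda(\ell)}\,\psi(An).
$$
Choose $\theta$ small, $A$ large and then $\delta$ small. We obtain $\psi(1)\ge e^{-(1+\eta/2)\Lambda(\ell)}$ for all small $\ell$.

Return to the original units and the original dynamics. We have $(M^*)^{-2(\mu-1)/3}=o(\ell^2)$. By Corollary~\ref{cor_freeze}(i) and Doob's inequality, a cluster of mass at least $M^*$ moves by $o(\ell)$ in its whole future with probability at least $1/2$. It remains to apply the bound on $\psi(1)$ to a slightly shorter interval with the same centre as $J$.
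\end{proof}

We call an event depending on $t$ \emph{negligible} if its probability is $O(t^{-p})$ for every $p$.

\begin{cor}\label{cor_fill}
Let $\kappa>0$. Outside a negligible event, every subinterval of $[-3,3]$ of length $(1+\kappa)r(t)$ contains a point $x_j(\infty)$ with $s_j\le t/2$.
\end{cor}

\begin{proof}
Write $r=r(t)$. There are $O(1/r)$ intervals $J$ of length $(1+\kappa/2)r$ such that each subinterval in question contains one of them with margins $\kappa r/8$. By~\eqref{f_Lambda}, the probability in Proposition~\ref{prp_lower} for such $J$ is at least $t^{-1+2c}$ for some $c>0$.

Divide $[0,t/2]$ into periods of length $t^c$. Call a period successful if a monomer lands in the middle third of $J$ during its first half, and the first such monomer stays in $J$ until the period ends. Given the past, a period is successful with probability at least $t^{-1+2c}/2$. So the event that no period is successful is negligible. Corollary~\ref{cor_freeze}(ii) with $a=t^c/2$, applied to the first monomer of each period, completes the proof.
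\end{proof}

\section{Splitting of a gap}\label{sec_split}

\begin{dfn}
A monomer $j$ is a \emph{founder} if $s_j\le1$ or if it is still a leader at time $s_j+s_j^{1/4}$. Let $P_t$ be the set of points $x_j(\infty)$ over all founders with $s_j\le t$.
\end{dfn}

For any monomer $j$, the leader of its cluster at time $s_j+s_j^{1/4}$ is a founder. So $P_t$ contains $x_j(\infty)$ for all monomers with $s_j\le t$.

For a founder with $s_j>1$, let $x^-$ and $x^+$ be the trajectories of the earlier founders that are nearest to $u_j$ at time $s_j$, on the left and on the right. Set
$$
\ell_j=x^+(\infty)-x^-(\infty),\qquad U_j=\frac{x_j(\infty)-x^-(\infty)}{\ell_j},
$$
with $U_j=0$ if $\ell_j=0$. Since the order is preserved, at time $s_j$ a gap of length $\ell_j$ of the set $P$ is split in the proportion $U_j$ to $1-U_j$. For a continuous $f$ on $[0,1]$ write
$$
\bar f=\frac\pi2\int_0^1f(u)\sin\pi u\,du .
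$$

\begin{prp}\label{prp_split}
Let $\eta\in(0,1/4]$ and $f\in C[0,1]$. There is $c>0$ such that for all large $t$, with the sums taken over founders that land during $B=(t,t+\sqrt t\,]$,
\begin{gather}
\In\sum\I_{\{|\ell_j/r(t)-1|>\eta\}}\le t^{-1/2-c},\label{f_length}\\
\Big|\In\sum\big(f(U_j)-\bar f\big)\Big|\le\eta\,\In\sum1+t^{-1/2-c}.\label{f_ratio}
\end{gather}
\end{prp}

\subsection{Typical configurations}

Write $r=r(t)$, $N=\log t$, $\sigma=t-\sqrt t$ and $t^+=t+2\sqrt t$. Fix $\kappa=\min\{\eta,\gamma/100\}$.

Let $\J$ be a regular grid of $O(1/r)$ intervals of length $(1+2\kappa)r$ such that every subinterval of $[-3,3]$ of length $(1+\kappa)r$ lies in one of them with margins $\kappa r/4$. Let $\J'$ be a similar grid of intervals of length $(1-\eta/2)r$, for subintervals of length $(1-\eta)r$ and margins $\eta r/8$. We use Definition~\ref{dfn_active} in all these intervals, with starting time $\sigma$ and with $M=\lceil A_1N\rceil$. If the constant $A_1$ is large, Proposition~\ref{prp_upper} applies with
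\begin{equation}\label{f_H}
H\ge t^{1-7\kappa}\ \text{ for }J\in\J,\qquad H\ge t^{1+c}\ \text{ for }J\in\J'.
\end{equation}

A large $S\ge16$ and a small $\theta>0$ will be chosen later. Define $m_*$ by
$$
\frac{2m_*^{1-\mu}}{(\mu-1)r^3}=S .
$$
Then $m_*$ is of order $N^{\mu/(\mu-1)}$, so $M=o(m_*)$. Finally, set $a_1=N^K$ with a large constant $K$, $a_2=t^{1/4}/2$ and $\delta=t^{-\gamma/5}$. The age of a monomer is the time since it landed. Let $G$ be the event that the following three properties hold.
\begin{enumerate}
\item[(G1)] Every monomer that lands before $2t$ and ever visits $[-3,3]$ has mass at least $m_*$ at age $a_1$. After age $a_2$, its quadratic variation and its oscillation are at most $\delta$.
\item[(G2)] The conclusion of Corollary~\ref{cor_fill} holds.
\item[(G3)] During $[\sigma,t^+]$, every $J\in\J\cup\J'$ has at most $\sqrt t$ steps and at most $N$ nucleations. For every $k$, any $k$ consecutive excursions that begin in this period contain at most $\theta(k+m_*)$ busy steps.
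\end{enumerate}

The complement of $G$ is negligible. For (G1), apply Corollary~\ref{cor_freeze}(ii) to the monomers in $[-t,t]\times[0,2t]$. The same corollary shows that the total displacement of a monomer has a stretched exponential tail, so the other monomers do not visit $[-3,3]$ outside a negligible event. For (G3), use Poisson tails and Corollary~\ref{cor_upper}.

Displacements up to time $2t$ have Gaussian tails, so all counts of monomers and gaps used below have second moments polynomial in $t$. By the Cauchy--Schwarz inequality we may therefore discard negligible events.

Call a cluster \emph{old} if it contains a monomer that landed before $\sigma$, and \emph{young} otherwise. On $G$, the trajectories of monomers that landed before $t/2$ cut $[-2,2]$ into \emph{cells}, and each cell stays inside some $J\in\J$ after time $\sigma$. The whole history of a young cluster lies in one cell. Hence a heavy young cluster contains a nucleus for this $J$.

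In particular, if a founder lands after $\sigma$, its cluster at age $a_1$ contains a nucleus. These clusters are disjoint for different founders, because otherwise the later founder would not be a leader at age $a_1$. So different founders have different nuclei.

Let $E$ be the event that during $[\sigma,t^+]$ one of the following happens: some $J\in\J$ has two nucleations; some $J\in\J$ has a nucleation within time $t^{1/3}$ of an endpoint of $B$; some $J\in\J'$ has a nucleation. By (G1), all monomers of a new nucleus have age at most $a_1$. So for the second alternative we may move the starting time in Definition~\ref{dfn_active} to $2t^{1/3}$ before the endpoint. Corollary~\ref{cor_upper} and~\eqref{f_H} give
\begin{equation}\label{f_E}
\p(E)\le\frac Cr\big(t^{-1+14\kappa}+t^{-2/3+7\kappa}+t^{-1/2-c}\big)\le t^{-1/2-c'} .
\end{equation}

\subsection{Growth of a nucleus}

Let $X<Y$ be the trajectories of the leaders of two consecutive old clusters at time $t$, with $X(t)\in[0,1)$. Set $I=(X(t),Y(t))$. These leaders are founders, and on $G$ they move by at most $\delta$ after time $\sigma+a_2$. We attach every founder that lands between $X$ and $Y$ during $B$ to the point $X(t)$.

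Let $\tau$ be the first time at or after $t$ at which a young cluster between $X$ and $Y$ has mass at least $m_*$, and let $Z$ be its trajectory. We say that $I$ is \emph{triggered} if $\tau\in B$ and $r/2\le|I|\le2r$.

\begin{lem}\label{lem_match}
On $G\setminus E$ the following holds for every such gap $I$.
\begin{enumerate}
\item[(i)] At most one founder $j$ lands between $X$ and $Y$ during $B$. If there is one, then $\ell_j=Y(\infty)-X(\infty)$ and $|\ell_j/r-1|\le\eta$. Moreover, $I$ is triggered, $Z$ is young until $\tau+a_2$, and $x_j(\infty)=Z(\infty)$.
\item[(ii)] If $I$ is triggered, then $Z$ has mass less than $m_*+M$ at time $\tau$. From $\tau$ until $t^+$, all other young clusters between $X$ and $Y$ are light. If $Z$ is young until $\tau+2t^{1/4}$, then a founder lands between $X$ and $Y$ during $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The cell that contains $I$ has at most one nucleus, so at most one founder lands in it during $[\sigma,t+\sqrt t\,]$. Thus, if $j$ is as in (i), its neighbours among the earlier founders are $X$ and $Y$. By (G2), $\ell_j\le(1+\kappa)r$. If $\ell_j<(1-\eta)r$, its nucleus would be a nucleus for an interval of $\J'$, which is excluded.

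The nucleation takes place during $[s_j,s_j+a_1]$ and not within $t^{1/3}$ of the endpoints of $B$. At age $a_1$ the cluster of $j$ is young and has mass at least $m_*$, and every heavy young cluster in the cell contains its nucleus. Hence $\tau\in[s_j,s_j+a_1]\subset B$, and $Z=x_j$ from time $s_j+a_1$ on. The monomer $j$ is a leader at time $s_j+s_j^{1/4}\ge\tau+a_2$. This proves (i).

If $I$ is triggered, then $Z$ contains the only nucleus of the cell. This gives the first two claims of (ii). By (G1), all monomers of $Z$ at time $\tau$ landed during $[\tau-a_1,\tau]$. The nucleation therefore occurred in this period, and the definition of $E$ gives $[\tau-a_1,\tau]\subset B$. Light clusters that join $Z$ later also consist of monomers that landed after $\tau-a_1$. So, if $Z$ is young at time $\tau+2t^{1/4}$, its leader landed during $[\tau-a_1,\tau]$ and is a founder.
\end{proof}

\begin{lem}\label{lem_lln}
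Outside $E$ and a negligible event, the following holds for every triggered gap. As long as $Z$ is young and $0\le u\le2t^{1/4}$, its mass satisfies
$$
\big|m(\tau+u)-m_*-|I|u/2\big|\le C\theta\,(m_*+ru),
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Choose at time $t$ an interval $J\in\J$ that contains $I$ with margins $\kappa r/8$. This is possible on $G$. Let $T_1<T_2<\cdots$ be the steps in $J$ after $\tau$. Call step $k$ \emph{clear} if, just before it, $Z$ is the only cluster strictly between $X$ and $Y$, and the clusters of $X$ and $Y$ are heavy and within $\delta$ of the endpoints of $I$. Let $\xi_k$ be the indicator of the event that monomer $k$ lands between $X$ and $Y$ and meets $Z$ before time $T_{k+1}$, no later than it meets $X$ or $Y$.

The Wiener process of this monomer leaves $J$ in a time of order $r^2$. After a clear step, with probability $1-o(1)$, nothing else lands in $J$ during that time, and $X$, $Y$, $Z$ move by $o(r)$. So Lemma~\ref{lem_bm}(i) gives, uniformly over clear steps,
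$$
\E[\xi_k\mid\F_{T_k-}]=\frac{|I|}{2|J|}+o(1).
$$
The main term does not depend on the position of $Z$. Let $k(u)$ be the number of steps during $(\tau,\tau+u]$. Since $m_*/N\to\infty$, Azuma's inequality and Poisson tails show that, outside a negligible event, for all $k\le t$ and $u\le t$,
$$
\Big|\sum_{i\le k,\ i\text{ clear}}\Big(\xi_i-\frac{|I|}{2|J|}\Big)\Big|\le\theta(k+m_*),\qquad
\big|k(u)-|J|u\big|\le\theta(ru+m_*).
$$

Now work on $G\setminus E$ while $Z$ is young. The other clusters between $X$ and $Y$ are light by Lemma~\ref{lem_match}. Their monomers have age at most $a_1$, so they are active for $J$. Hence a step that is not clear is busy. The increment $m(\tau+u)-m(\tau)$ can differ from the sum of $\xi_i$ over clear steps $i\le k(u)$ only because of the following monomers: those that are in active clusters at time $\tau$, those that land at a busy step or at the step before one, and the last one.

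Their number is at most two plus twice the number of busy steps in the excursions that meet $[\tau,\tau+u]$. There are at most $k(u)+1$ such excursions, so (G3) applies. Since $0\le m(\tau)-m_*\le M=o(m_*)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_split}]
On $G$, the numbers of founders and of triggered gaps attached to $[0,1)$ are at most the total number of nucleations in $\J$, which is at most $CN/r$. By~\eqref{f_E}, the event $E$ contributes at most $t^{-1/2-c}$ to their expectations. So~\eqref{f_length} follows from Lemma~\ref{lem_match}(i). By Corollary~\ref{cor_upper}, the expected number of triggered gaps is at most $t^{-1/2+8\kappa}$.

For a triggered gap, write $(Z(\tau+\cdot)-X(t))/|I|$ as a time change of a Brownian motion $W$ whose increments are independent of $\F_\tau$. Set
$$
S_I=\frac1{|I|^2}\int_0^\infty\Big(m_*+\frac{|I|u}2\Big)^{-\mu}du=S\Big(\frac r{|I|}\Big)^3\in[S/8,8S].
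$$
Let $\theta_1\in(0,1)$, and take $\theta$ small in terms of $S$ and $\theta_1$. We work on the part of $G\setminus E$ where Lemma~\ref{lem_lln} applies. The clock of $W$ stays below $S_I+\theta_1$ as long as $Z$ is young and $u\le2t^{1/4}$. If $Z$ is young until $\tau+a_2$, then by (G1) the final value of the clock differs from $S_I$ by at most $\theta_1$.

Set $\delta'=4\delta/r$ and consider the events $D^-\subset D\subset D^+$ given by
\begin{gather*}
D=\{W\in(0,1)\text{ on }[0,S_I]\},\\
D^-=\{W\in(\delta',1-\delta')\text{ on }[0,S_I+\theta_1]\},\quad
D^+=\{W\in[-\delta',1+\delta']\text{ on }[0,S_I-\theta_1]\}.
\end{gather*}
Let $F$ be the event that a founder $j$ lands between $X$ and $Y$ during $B$. By Lemma~\ref{lem_match}, $D^-$ implies $F$, and $F$ implies $D^+$. On $F$ we also have $|U_j-W(S_I)|\le C\delta'+\omega$, where $\omega$ is the oscillation of $W$ on $[S_I-\theta_1,S_I+\theta_1]$. For a continuous function $g$ with modulus of continuity $\omega_g$, it follows that
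\begin{equation}\label{f_compare}
\big|g(U_j)\I_F-g(W(S_I))\I_D\big|\le2\|g\|_\infty\I_{D^+\setminus D^-}+\omega_g(C\delta'+\omega)\,\I_{D^-}.
\end{equation}

Put $p_I=\p(D\mid\F_\tau)$. By Lemma~\ref{lem_bm}(ii), we can fix $S$ so large that for every starting point of $W$
$$
\big|\E[f(W(S_I))-\bar f;\,D\mid\F_\tau]\big|\le\eta p_I/4 .
$$
Next use Lemma~\ref{lem_bm}(ii), (iii) and the Markov property at time $S_I-\theta_1$. They allow us to fix $\theta_1$ so small that, for $g=f-\bar f$ and for $g=1$, the right-hand side of~\eqref{f_compare} has conditional expectation at most $\eta p_I/4+C\delta'$.

Sum over the triggered gaps, and let $\mathcal D=\E\sum_Ip_I$. The terms $C\delta'$ contribute at most $C\delta't^{-1/2+8\kappa}\le t^{-1/2-c}$, because $8\kappa<\gamma/5$. We obtain
$$
\Big|\In\sum(f(U_j)-\bar f)\Big|\le\frac\eta2\,\mathcal D+t^{-1/2-c},\qquad
\In\sum1\ge\frac12\,\mathcal D-t^{-1/2-c}.
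$$
These two inequalities give~\eqref{f_ratio}.
\end{proof}

\section{Density of clusters and distribution of gaps}\label{sec_limit}

Let $F(t)$ be the intensity of founders with $s_j\le t$, and put $\mathrm{s}(y)=\sin(\pi y)/(\pi y)$.

\begin{prp}\label{prp_limit}
As $t\to\infty$, we have $r(t)F(t)\to\pi/\Si(\pi)$. For every continuous $g$ with compact support in $(0,\infty)$,
$$
r(t)\,\In\sum_{I\text{ gap of }P_t}g\Big(\frac{|I|}{r(t)}\Big)\to-\frac{\pi}{\Si(\pi)}\int_0^1g(y)\,\mathrm{s}'(y)\,dy .
$$
\end{prp}

\begin{proof}
We apply Proposition~\ref{prp_split} along a sequence $t_{k+1}=t_k+\sqrt{t_k}$. Since $t_k\sim k^2/4$, the errors $t_k^{-1/2-c}$ are summable. In particular, for every $\eta>0$,
\begin{equation}\label{f_finite}
\text{the founders with }|\ell_j/r(s_j)-1|>\eta\text{ have finite intensity.}
\end{equation}

The points $x_j(\infty)$ of founders with $\ell_j\ge a$ and $U_j\in[1/4,3/4]$ are at least $a/4$ apart. So their intensity is at most $4/a$. Use~\eqref{f_ratio} with $\eta=1/4$ and with $0\le f\le\I_{[1/4,3/4]}$ such that $\bar f\ge1/2$. Together with~\eqref{f_finite}, this gives
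\begin{equation}\label{f_apriori}
F(t)\le C+C/r(t).
\end{equation}

For $a>0$, let $\nu_a$ be $a$ times the intensity measure of the pairs $(\ell_j/a,U_j)$ over all founders with $s_j>1$. By~\eqref{f_finite} and~\eqref{f_apriori},
\begin{equation}\label{f_tail}
\nu_a\big([y,\infty)\times[0,1]\big)\le C/y+Ca .
\end{equation}
So every sequence $a\to0$ has a subsequence along which $\nu_a$ converges vaguely on $(0,\infty)\times[0,1]$. In the integral of a test function $g(y)(f(u)-\bar f)$ we may replace $\ell_j$ by $r(t_k)$ for $s_j\in(t_k,t_{k+1}]$, by~\eqref{f_finite}. Then~\eqref{f_ratio} and~\eqref{f_apriori} show that this integral tends to zero. Hence the limit has the form $\nu(dy)\otimes\frac\pi2\sin\pi u\,du$. Let $U$ be a random variable with density $\frac\pi2\sin\pi u$ on $[0,1]$.

Each founder removes a gap of length $\ell_j$ and creates gaps of lengths $\ell_jU_j$ and $\ell_j(1-U_j)$. Let $y_0>0$ not be an atom of $\nu$, and define $t$ by $r(t)=y_0a$. By~\eqref{f_finite} and~\eqref{f_tail}, along our subsequence
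\begin{equation}\label{f_balance}
a\,\In\sum_{I\text{ gap of }P_t}g(|I|/a)\to\int_{y_0}^\infty\big(2\E g(yU)-g(y)\big)\,\nu(dy).
\end{equation}
By Corollary~\ref{cor_fill}, the gaps of $P_t$ that are longer than $2r(t)$ cover a vanishing fraction of the line. So, if $2y_0$ lies below the support of $g$, the limit in~\eqref{f_balance} is zero. Thus
$$
\int g(y)\,\nu(dy)=\int2\E g(yU)\,\nu(dy).
$$

Let $\hat\nu$ be the image of $y\,\nu(dy)$ under the logarithm. The last identity says that $\hat\nu=\hat\nu*p$, where $p$ is the law of $\log U$ under the weight $2U$. This is a probability measure with a density. By~\eqref{f_tail}, the mass of $\hat\nu$ on unit intervals is bounded. The Choquet--Deny theorem~\cite{CD} states that for such $p$ every bounded continuous solution of $h=h*p$ is constant. We apply it to convolutions of $\hat\nu$ with continuous functions of compact support and conclude that $\hat\nu$ is a multiple of Lebesgue measure. So $\nu(dy)=\alpha y^{-2}dy$ for some $\alpha\ge0$.

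Now take $y_0=1$. The right-hand side of~\eqref{f_balance} equals
$$
\alpha\int_0^1g(y)\,\frac{2\E[U;U\le y]}{y^2}\,dy=-\alpha\int_0^1g(y)\,\mathrm{s}'(y)\,dy,
$$
because $2\E[U;U\le y]=\pi^{-1}\sin\pi y-y\cos\pi y$. The gaps fill the line, and by~\eqref{f_apriori} those shorter than $\eta r(t)$ cover a fraction at most $C\eta$. So we may pass to $g(y)=y$, which gives
$$
1=-\alpha\int_0^1y\,\mathrm{s}'(y)\,dy=\alpha\int_0^1\mathrm{s}(y)\,dy=\alpha\,\frac{\Si(\pi)}{\pi}.
$$
The limit therefore does not depend on the subsequence. Finally, \eqref{f_finite} and~\eqref{f_tail} give $r(t)F(t)\to\nu([1,\infty))=\alpha$.
\end{proof}

It remains to compare the founders with the clusters that are present at time $t$. Set $t'=t-t^{1/4}$.

\begin{lem}\label{lem_young}
The clusters at time $t$ whose leaders landed after $t'$ have intensity $o(1/r(t))$.
\end{lem}

\begin{proof}
We use the grid $\J$ and the event $G$ of Section~\ref{sec_split}. Let $j$ land in $[0,1)$ at time $t-v/r\ge t'$. On $G$, its cell stays inside one of the boundedly many intervals $J\in\J$ that contain $u_j$. For each of them we apply Proposition~\ref{prp_upper} with $\sigma=s_j$.

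If $j$ is a leader at time $t$, then for one of these intervals either the first excursion contains a nucleation, or the cluster of $j$ is active throughout $[s_j,t]$. The first event has probability at most $t^{-1+7\kappa}$, and it contributes $o(1)$ to the intensity.

Consider the second event. If $L=0$, the Wiener process of $j$ stays in $J$ for time $v/r$, which has probability at most $Ce^{-cv/r^3}$. The event $L\ge1$ has probability at most $Cr^3$. Moreover, either $L\ge v/2$, or there are fewer than $v/2$ further steps in time $v/r$, and each of these has probability at most $Ce^{-cv}$. So the second event contributes at most
$$
\frac Cr\int_0^\infty\big(e^{-cv/r^3}+\min\{r^3,e^{-cv}\}\big)\,dv=o(1/r).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Removing one cluster changes the number of gaps longer than a given length by at most one. So by Lemma~\ref{lem_young} we may keep only the clusters whose leaders landed before $t'$. These leaders are founders, so the intensity of the remaining clusters is at most $F(t')$.

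The positions of these clusters are the points $x_j(t)$ over founders with $s_j\le t'$. By Corollary~\ref{cor_freeze}(ii), we have $|x_j(t)-x_j(\infty)|\le t^{-\gamma/4}$ for all of them except a set of intensity $o(1)$. Since the order is preserved, every gap of $P_{t'}$ is the limit of exactly one gap between these clusters, and the other gaps between them shrink to points. Apart from a set of intensity $o(1)$, the length of each gap changes by at most $2t^{-\gamma/4}=o(r(t))$.

Also $r(t')/r(t)\to1$, and by Corollary~\ref{cor_fill} the gaps of $P_{t'}$ longer than $2r(t')$ have intensity $o(1/r(t))$. Hence Proposition~\ref{prp_limit} gives, for every $y>0$,
$$
r(t)\,\rho(t;y\,r(t))\to\frac{\pi}{\Si(\pi)}\,\mathrm{s}(y)\,\I_{\{y\le1\}}.
$$
Letting $y\to0$, we get $\liminf r(t)\rho(t)\ge\pi/\Si(\pi)$. The reverse inequality follows from $\rho(t)\le F(t')+o(1/r(t))$.
\end{proof}

\appendix

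\section{Some facts about Brownian motion}

We use two classical theorems from~\cite[Chapter~V, \S1]{RY}. By the Dambis--Dubins--Schwarz theorem, a continuous local martingale is a Brownian motion run with the clock given by its quadratic variation, possibly on an enlarged probability space. By Knight's theorem, these Brownian motions can be chosen independent for two local martingales with zero covariation.

\begin{lem}\label{lem_bm}
Let $W$ be a standard Brownian motion started at $x$, and let $\zeta$ be its exit time from $(0,1)$.
\begin{enumerate}
\item[(i)] Let $x$ be uniform on $(0,1)$ and let $z\in[0,1]$. Let $X\le Z\le Y$ be continuous paths, possibly dependent on $W$, that stay within $\delta$ of $0$, $z$ and $1$, respectively. Then $W$ meets $Z$ no later than it meets $X$ or $Y$ with probability $1/2+O(\delta)$.
\item[(ii)] Uniformly in $x,y\in(0,1)$ and $s\ge1/2$, the density of $W(s)$ at $y$ on the event $\{\zeta>s\}$ is $2e^{-\pi^2s/2}\sin\pi x\,\sin\pi y\,(1+\vartheta)$ with $|\vartheta|\le e^{-s}$. The density of $\zeta$ at $s$ is at most $Ce^{-\pi^2s/2}\sin\pi x$.
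\item[(iii)] For $s\ge1$ and every $x\in\R$, the probability that during $[0,s]$ the path $W$ stays in $[-\delta,1+\delta]$ but not in $(\delta,1-\delta)$ is at most $C\delta$.
\item[(iv)] Let $\delta>0$. Under the measure with density process $e^{\pi^2s/2}\sin\pi W(s\wedge\zeta)/\sin\pi x$, the probability that $W$ moves by more than $\delta$ during $[0,s]$ tends to zero as $s\to0$, uniformly in $x\in(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\delta<x<z-\delta$, the probability in (i) lies between $(x-\delta)/z$ and $(x+\delta)/z$. The integral over such $x$ is $z/2+O(\delta)$, and the other side gives $(1-z)/2+O(\delta)$.

Statement (ii) follows from the series $2\sum_{k\ge1}e^{-k^2\pi^2s/2}\sin k\pi x\,\sin k\pi y$ for the density, its derivative in $s$, and the bound $|\sin k\pi x|\le k\sin\pi x$.

Statement (iii) holds because the minimum and the maximum of $W$ on $[0,s]$ have densities bounded by one.

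Under the measure in (iv), $W$ has drift $\pi\cot\pi W$. By It\^o's formula, $\cos\pi W$ has drift $-\frac32\pi^2\cos\pi W$ and diffusion coefficient at most $\pi$. Both are bounded, and $\arccos$ is uniformly continuous.
\end{proof}

\end{document}
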